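# The other smoothing: a short proof of Henrich's theorem on degree one invariants of virtual knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henrich defined three degree one Vassiliev invariants $\mathbf p_t,\mathbf S,\mathbf G$ of virtual knots. She proved that they strictly increase in strength and that $\mathbf G$ is universal. The hard step is to separate $\mathbf G$ from $\mathbf S$, and the known proofs use singular based matrices or singular semiquandles. We prove the whole theorem with neither. A double point has two smoothings, and $\mathbf S$ records only one. We apply the other and count letters in two short words. The argument also shows that both separations occur at every virtual knot, including the unknot.

## 1. The theorem

### Definitions

We use the setting of [H]. Virtual knots are oriented diagrams modulo the Reidemeister moves R1–R3 and the virtual moves V1–V3 and V′3 (the mixed move). *Homotopy* also allows crossing changes. Singular diagrams have double points and three more moves:

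- **S2:** a double point and a classical crossing at the two corners of a bigon exchange places.
- **S3, VS3:** a strand passes across a double point, through classical or virtual crossings respectively.

Forgetting over/under information in diagrams and moves gives *flat* knots, links and singular knots. For knots and singular knots, flat classes are the same as homotopy classes. Unless stated otherwise, "crossing" means a classical or flat crossing.

An invariant $V$ with values in an abelian group has derivative $V^{(1)}=V(K^+)-V(K^-)$, where $K^\pm$ are the two resolutions of a double point. It has *degree at most one* if $V^{(1)}$ is unchanged by crossing changes, and *degree one* if also $V^{(1)}\ne0$.

Let $\mathcal H$ be the set of flat singular knots with one double point. If $V$ has degree at most one, then $V^{(1)}$ is a function on $\mathcal H$. Its linear extension to the free abelian group $\mathbb Z[\mathcal H]$ is denoted $V^*$.

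Let $D$ be a knot diagram and $e$ a crossing of sign $\varepsilon(e)$. Making $e$ a double point and flattening gives $D_e\in\mathcal H$. Adding a small singular kink to $D$ and flattening gives $D_0\in\mathcal H$.

The double point of $h\in\mathcal H$ has two smoothings:

- The smoothing along the orientation gives an oriented, unordered, two-component flat link $\sigma(h)$.
- The other smoothing gives an unoriented flat knot $\tau(h)$.

The *index* $i(L)$ of a two-component flat link is the absolute value of the algebraic intersection number of its components, with virtual crossings ignored. Henrich's gluing, smoothing and polynomial invariants are

$$
\mathbf G=\sum_e\varepsilon(e)(D_e-D_0),\qquad
\mathbf S=\sum_e\varepsilon(e)\big(\sigma(D_e)-\sigma(D_0)\big),\qquad
\mathbf p_t=\sum_e\varepsilon(e)\big(t^{\,i(\sigma(D_e))}-1\big).
$$

Section 2 checks that all of this is well defined.

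**Theorem.**

**(A)** $\mathbf p_t,\mathbf S,\mathbf G$ are Vassiliev invariants of degree one. Moreover, $\mathbf G$ determines $\mathbf S$, and $\mathbf S$ determines $\mathbf p_t$.

**(B)** $\mathbf G$ is universal. That is, if $K$ and $K_0$ are homotopic, then $\mathbf G(K)-\mathbf G(K_0)\in2\mathbb Z[\mathcal H]$, and every invariant $V$ of degree at most one satisfies
$$V(K)=V(K_0)+V^*\Big(\tfrac12\big(\mathbf G(K)-\mathbf G(K_0)\big)\Big).$$

**(C)** Every virtual knot $K$ is homotopic to a knot $K'$ with $\mathbf S(K')=\mathbf S(K)$ and $\mathbf G(K')\neq\mathbf G(K)$.

**(D)** Every virtual knot $K$ is homotopic to a knot $K''$ with $\mathbf p_t(K'')=\mathbf p_t(K)$ and $\mathbf S(K'')\neq\mathbf S(K)$.

### Previous proofs

Henrich [H] proved (A) and (B), and proved (C) and (D) for one pair of knots each.

For (C), she extends Turaev's based matrices [T] to singular knots. She then classifies the primitive matrices in an equivalence class by a nine-case analysis, and compares two $5\times5$ matrices. For (D), she applies a Goldman-type bracket to two links and evaluates $\mathbf p_t \bmod 2$ on the resulting terms.

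The simplest earlier proof of the separation in (C) that I know is due to Henrich and Nelson [HN]. They develop colouring invariants from singular semiquandles and use a semiquandle given by four $4\times4$ operation tables. Checking that proof means verifying the axioms for these tables, including six three-variable identities, and enumerating the colourings of two diagrams. Later separation results for framed and long knots [P] and for knotoids [DJLLV] again use singular based matrices.

### What is new

The proofs of (C) and (D) are new. The only flat knot invariant they need is one coefficient of $\mathbf p_t$ itself, taken modulo 2. They introduce no algebraic structure, and every computation is printed in Section 4. To my knowledge, the statements for *every* $K$, and the corollary in Section 4, are also new.

The ingredients are known. Kaur, Prabhakar and Vesnin [KPV] applied index invariants to the smoothing against orientation, and Cheng, Gao and Xu [CGX] studied both smoothings as crossing indices. The index, and the three-crossing flat knot underlying our examples, go back to Turaev [T]. The homotopy invariance of $\mathbf p_t\bmod 2$ is in [H]. For (A) and (B) we follow Henrich's argument, organised around one identity and with the routine checks included.

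Beyond the definitions, we quote only the standard description of virtual diagrams by Gauss words, stated in Section 3.

## 2. Proof of (A) and (B)

**The class $D_0$ depends only on the flat class of $D$.** A strand can be swept across a singular kink by R2, S3, R2, or virtually by V2, VS3, V2. So the kink slides freely along the knot.

To change the side of the kink, twist the tip of its loop by R1 and apply S2 to the resulting bigon. The tip is now a singular kink turning the opposite way. Slide it off, and remove the remaining ordinary kink by R1. Finally, any move of $D$ can be made away from the kink.

**The maps $\sigma$ and $\tau$ are well defined on $\mathcal H$.** A move not involving the double point remains a move after smoothing. The move S3 becomes an isotopy or two R2 moves. Likewise, VS3 becomes an isotopy or two V2 moves.

For S2, draw the two strands vertically. The vertical smoothing leaves the same single crossing on both sides of the move. The horizontal smoothing leaves a cup and a cap on both sides, up to R1. On both sides, $\sigma$ is the vertical smoothing if the strands point the same way, and the horizontal one otherwise.

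**The index $i(L)$ is a flat invariant.** An R2 move between the components adds or removes two intersections of opposite sign. No other move changes the signed count.

**The sum $\mathbf G$ is an invariant.** A crossing not involved in a move keeps its term. For the crossings involved:

- The crossing $e$ of an R1 move has $D_e=D_0$, so it contributes zero.
- The crossings $e,f$ of an R2 move have opposite signs, and $D_e=D_f$ by S2.
- Each crossing $e$ of an R3 or V′3 move keeps its sign, and keeps its class $D_e$ by S3 or VS3.

Now $\mathbf S$ is the image of $\mathbf G$ under the linear extension of $\sigma$. Since $i(\sigma(D_0))=0$, the polynomial $\mathbf p_t$ is the image of $\mathbf S$ under $L\mapsto t^{i(L)}$. So both are invariants, $\mathbf G$ determines $\mathbf S$, and $\mathbf S$ determines $\mathbf p_t$.

**Crossing changes.** Let $D'$ be $D$ with the crossing $e$ switched. All the flat classes stay the same and only $\varepsilon(e)$ changes, so
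$$
\mathbf G(D)-\mathbf G(D')=2\,\varepsilon(e)\,(D_e-D_0). \tag{1}
$$
The right side is unaffected by switching other crossings. Thus $\mathbf G$, and with it $\mathbf S$ and $\mathbf p_t$, has degree at most one.

Section 4 exhibits a positive crossing $a$ with $i(\sigma(D_a))=1$. Switching it changes $\mathbf p_t$ by $2(1-t)\ne0$, and therefore changes $\mathbf S$ and $\mathbf G$ too. So all three degrees are exactly one. This proves (A).

**Universality.** The two resolutions of a singular kink are the same knot, so $V^*(D_0)=0$. By (1),
$$
V(D)-V(D')=\varepsilon(e)\,V^*(D_e)=V^*\Big(\tfrac12\big(\mathbf G(D)-\mathbf G(D')\big)\Big).
$$
Summing this identity and (1) over the crossing changes in a homotopy from $K$ to $K_0$ gives (B). The halving takes place in the free group $\mathbb Z[\mathcal H]$, so the target of $V$ may have 2-torsion. ∎

## 3. Words and a parity

A flat diagram passes twice through each crossing $e$. Label the passages $e$ and $E$ so that their tangent vectors, in that order, form a positive basis of the plane. Reading along each component gives a cyclic word. This is the Gauss code of the diagram in which every crossing is made positive, with lower case for "over".

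We use the standard fact that these words determine the diagram up to virtual moves [K, GPV]. It holds because an arc containing only virtual crossings can be rerouted arbitrarily. In particular, with the help of virtual moves:

- R1 deletes a cyclically adjacent pair $eE$ or $Ee$.
- R2 inserts, at any two places, a block $eF$ or $Fe$ and a block $fE$ or $Ef$.

When R2 is applied to a virtual knot diagram, either strand may be put on top. So we may prescribe the sign of either one of the two new crossings.

For a knot diagram with word $e\,P\,E\,Q$, the definitions give three rules.

1. **The link $\sigma(D_e)$** has the two cyclic words $(P)(Q)$.
2. **The knot $\tau(D_e)$** is read as $P$ backwards followed by $Q$, exchanging upper and lower case for each crossing shared by $P$ and $Q$. Indeed, reversing one vector of a basis changes its orientation, while reversing both does not.
3. **The index of $e$**, meaning $i(\sigma(D_e))$, is the absolute difference between the numbers of lower and upper case letters in $P$. Indeed, crossings lying wholly in $P$ cancel, and the others count the intersections with sign. Using $Q$ gives the same value.

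For a flat knot diagram, put
$$
\nu=\#\{\text{crossings of index }2\}\pmod 2 .
$$
This is the coefficient of $t^2$ in $\mathbf p_t$ modulo 2, for any choice of over/under information. So $\nu$ is an invariant of flat knots. Reversing the orientation reverses the word and keeps all cases, so it preserves every index. Hence $\nu$ is an invariant of *unoriented* flat knots, and $\nu\circ\tau$ is a function on $\mathcal H$.

## 4. Proof of (C) and (D)

Let $W$ be the word of a diagram of $K$, cut open anywhere. For the unknot, $W$ may be empty.

Use an R2 move to insert the blocks $Xa$ and $xA$, obtaining $X\,a\,x\,A\,W$. Use a second R2 move to insert $bC$ and $cB$ on the two sides of $x$. Choose $a$ positive and $b$ negative. The result is a diagram $D$ of the same knot $K$, with word
$$
X\,a\,b\,C\,x\,c\,B\,A\,W .
$$

In every word below, $W$ stays an unbroken block containing both letters of each of its crossings. By rule 3, those crossings keep their indices, and $W$ contributes nothing to any other index.

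### Proof of (C)

Let $K'$ be obtained from $D$ by switching $a$ and $b$. By (1),
$$
\mathbf G(K)-\mathbf G(K')=2(D_a-D_b),\qquad
\mathbf S(K)-\mathbf S(K')=2\big(\sigma(D_a)-\sigma(D_b)\big).
$$
Rules 1–3 give the following table.

| $e$ | $\sigma(D_e)$ | $\tau(D_e)$ | indices in $\tau(D_e)$, outside $W$ |
|---|---|---|---|
| $a$ | $(b\,C\,x\,c\,B)\,(W\,X)$ | $B\,c\,X\,C\,b\,W\,x$ | $b:1,\quad c:1,\quad x:0$ |
| $b$ | $(C\,x\,c)\,(A\,W\,X\,a)$ | $c\,X\,C\,A\,W\,x\,a$ | $a:1,\quad c:1,\quad x:2$ |

Both links reduce to $(x)(W\,X)$ by R1 moves, so $\mathbf S(K)=\mathbf S(K')$.

The last column gives $\nu(\tau(D_a))=\nu(W)$ and $\nu(\tau(D_b))=\nu(W)+1$. Thus $D_a\ne D_b$, and $\mathbf G(K)\ne\mathbf G(K')$. ∎

### Proof of (D)

Apply one more R2 move to $D$, inserting $yZ$ and $zY$ on the two sides of $C$, with $y$ negative. This gives a diagram $\widehat D$ of $K$ with word
$$
X\,a\,b\,y\,Z\,C\,z\,Y\,x\,c\,B\,A\,W .
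$$
Let $K''$ be obtained from $\widehat D$ by switching $a$ and $y$. The new move does not involve $a$, so $\widehat D_a=D_a$. By (1), we have $\mathbf S(K)-\mathbf S(K'')=2(L_a-L_y)$, where
$$
L_a=\sigma(D_a)=(x)\,(W\,X),\qquad
L_y=\sigma(\widehat D_y)=(Z\,C\,z)\,(x\,c\,B\,A\,W\,X\,a\,b).
$$
Each link has exactly one crossing between its components, so each has index 1. Hence $\mathbf p_t(K)=\mathbf p_t(K'')$.

The flat knot types of the components are invariants of a flat link. Their words are obtained by erasing the shared crossings. The components of $L_a$ are the unknot and $W$. Those of $L_y$ are the unknot $Zz$ and
$$
x\,B\,A\,W\,X\,a\,b .
$$
In this word, $a,b,x$ have indices $1,1,2$, so its value of $\nu$ is $\nu(W)+1$. Thus $L_a\neq L_y$, and $\mathbf S(K)\ne\mathbf S(K'')$. ∎

This completes the proof of the theorem.

**Example.** If $W$ is empty, then $K'$ has the signed over/under Gauss code
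$$
O_x^-\,U_a^-\,O_b^+\,U_c^+\,U_x^-\,O_c^+\,U_b^+\,O_a^- .
$$
This four-crossing diagram is homotopic to the unknot and has $\mathbf S=0$ but $\mathbf G\neq0$. By contrast, the pair used for this separation in [H] lies in a nontrivial homotopy class.

**Corollary.** Every virtual knot belongs to an infinite family of homotopic knots with the same $\mathbf S$ and pairwise different $\mathbf G$. It also belongs to such a family with the same $\mathbf p_t$ and pairwise different $\mathbf S$.

*Proof.* Regard $\nu$ as taking the integer values $0$ and $1$, and extend $\nu\circ\tau$ linearly to $\mathbb Z[\mathcal H]\to\mathbb Z$. Passing from $K$ to $K'$ changes the image of $\mathbf G$ by $2-4\nu(W)=\pm2$. This number depends only on the homotopy class of $K$. Iterating $K\mapsto K'$ therefore never repeats a value of $\mathbf G$.

For the second family, iterate $K\mapsto K''$ and apply the same argument to $\mathbf S$, using the sum of $\nu$ over the two components of a link. ∎
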